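\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ex}{\mathrm{ex}}
\renewcommand{\Pr}{\mathbb{P}}

\title{Induced copies from random homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be an $n$-vertex graph in which any two sets of at least $t$ vertices have edge density at most $1-c$ between them. Let $H$ be a bipartite graph in which one part consists of between $1$ and $d$ vertices complete to the other part, together with vertices of degree at most $d$. Fox, Nenadov, and Pham proved that every subgraph of $\Gamma$ with at least $Ct^{1/d}n^{2-1/d}$ edges contains, up to a constant factor, as many copies of $H$ induced in $\Gamma$ as a random graph of the same density has copies of $H$. We give a short proof of this theorem, by showing that one explicit random homomorphism is an induced embedding with constant probability. The argument uses neither degree regularization nor induction on the number of complete vertices. It also gives a short proof, and a counting version, of their theorem on induced trees.
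\end{abstract}

\section{Introduction}

For a graph $H$, the largest number of edges in an $n$-vertex graph with no copy of $H$ is the Tur\'an number $\ex(n,H)$. Its order of magnitude is unknown for most bipartite $H$. The basic upper bound is due to K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST}, who showed that $\ex(n,K_{d,r})=O(n^{2-1/d})$. F\"uredi \cite{Furedi} and Alon, Krivelevich, and Sudakov \cite{AKSud} extended it to all bipartite graphs with degrees at most $d$ in one part.

To force an \emph{induced} copy of $H$, one has to rule out very dense pieces in the host graph. Motivated by a question of Alon, Krivelevich, and Samotij \cite{AKSam} on random graphs, Fox, Nenadov, and Pham \cite{FNP} introduced the following condition. For $c>0$ and $t\ge 1$, a graph $\Gamma$ is \emph{$(c,t)$-sparse} if $e(X,Y)\le(1-c)|X||Y|$ whenever $X,Y\subseteq V(\Gamma)$ both have size at least $t$. The two sets may overlap, and $e(X,Y)$ is the number of adjacent ordered pairs in $X\times Y$. (Nothing is lost by requiring $t\ge1$, as for smaller $t$ the condition forces $\Gamma$ to be edgeless.) Examples include $K_{t,t}$-free graphs, with $c=1/t^2$, and typical random graphs of constant density, with $t=O(\log n)$.

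A bipartite graph $H$ with parts $A$ and $B$ is \emph{$d$-bounded} if $A$ has a partition $A_0\cup A_1$ such that $1\le|A_0|\le d$, every vertex of $A_0$ is adjacent to all of $B$, and every vertex of $A_1$ has degree at most $d$. Our purpose is to give a simple proof of the following result \cite[Theorem 1.2]{FNP}.

\begin{theorem}[Fox, Nenadov, and Pham]\label{thm:main}
For every $d$-bounded bipartite graph $H$ and every $c>0$ there are $C,\alpha>0$ with the following property. If $\Gamma$ is a $(c,t)$-sparse graph on $n$ vertices and $G\subseteq\Gamma$ satisfies $e(G)\ge Ct^{1/d}n^{2-1/d}$, then at least $\alpha q^{e(H)}n^{v(H)}$ copies of $H$ in $G$ are induced in $\Gamma$, where $q=2e(G)/n^2$.
\end{theorem}

As shown in \cite{FNP}, the number of copies is optimal up to a constant factor, and so is the assumption on $e(G)$ when $H=K_{d,r}$ with $r$ large. The only earlier proof we are aware of is the original one. It embeds the vertices of $A_0$ one at a time, by induction on $|A_0|$. Before each step it regularizes the degrees by an iterative procedure and applies a dependent random choice lemma based on the work of Conlon, Fox, and Sudakov \cite{CFS}. It then tracks the sizes and the density of what remains.

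We instead pick the image of all of $A_0$ at once, with probability proportional to the size of its common neighborhood. This weighting takes the place of regularization. Each remaining vertex goes to a uniformly random common neighbor of the images of its earlier neighbors. Thus the sampling ignores $\Gamma$ altogether. Sparseness enters only afterwards, through a general criterion (Lemma~\ref{lem:induced}) for a random homomorphism to be induced with constant probability. The count follows because a typical outcome has probability $O(q^{-e(H)}n^{-v(H)})$.

\subsection{Induced trees}

The second main result of \cite{FNP}, Theorem 1.7 there, finds an induced copy of a given tree as soon as $e(G)\ge Ctn$. The same criterion proves this, and it also counts the copies.

\begin{theorem}\label{thm:tree}
For every tree $T$ and every $c>0$ there are $C,\alpha>0$ with the following property. If $\Gamma$ is a $(c,t)$-sparse graph on $n$ vertices and $G\subseteq\Gamma$ satisfies $e(G)\ge Ctn$, then at least $\alpha q^{e(T)}n^{v(T)}$ copies of $T$ in $G$ are induced in $\Gamma$, where $q=2e(G)/n^2$.
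\end{theorem}

The proof in \cite{FNP} builds a distribution on the induced copies of each subtree of $T$ and maintains consistency relations among these distributions. Nguyen and Oum \cite{NO} gave another proof with a better constant, which first constructs an auxiliary structure called a skeleton and then extracts $T$ from it. Here we only need the branching random walk indexed by $T$, and the fact that its distribution does not depend on the root.

\subsection{Related methods}

The distributions we use are not new. They are of the kind used in the entropy approach to Sidorenko's inequality by Li and Szegedy \cite{LS}, Szegedy \cite{Sz}, and Conlon, Kim, Lee, and Lee \cite{CKLL}; the branching random walk is treated in \cite{CKLL}. Grzesik, Janzer, and Nagy \cite{GJN} used related random embeddings to bound Tur\'an numbers. The double count in Lemma~\ref{lem:drc} is a weighted form of those in \cite{CFS} and \cite[Lemma 3.4]{FNP}.

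Lemma~\ref{lem:dom}, and its repeated use to shrink a set of candidates, appear in essence in \cite{FNP} and in the work of Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST} on $K_{t,t}$-free graphs. The latter also avoids bad vertices by means of a spreadness condition, obtained by cleaning a hypergraph. D\v{z}avoronok, Gabsdil, Mylet, Popa, and Shao \cite{DGMPS} used spreadness to show that a random homomorphism of an even cycle is often induced. They take a union bound over the possible chords, which requires $c$ to be close to $1$. What we add is a criterion valid for every $c>0$, and the observation that the distributions above satisfy it in an arbitrarily irregular graph $G$.

\medskip
\textbf{Organization.} Section~\ref{sec:criterion} contains the criterion. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:tree} in Section~\ref{sec:tree}. Section~\ref{sec:remarks} has some remarks on the constants and on even cycles. No result from the papers above is used in the proofs.

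\medskip
\textbf{Notation.} We regard $G$ as a spanning subgraph of $\Gamma$, with vertex set $V$. For a vertex, set, or tuple $S$, we write $N(S)$ for its common neighborhood in $G$, with $N(\emptyset)=V$. The degree of $x$ in $G$ is $\deg(x)$, and $N_\Gamma[x]$ consists of $x$ and its neighbors in $\Gamma$. An \emph{induced embedding} of $H$ is an injective homomorphism $H\to G$ that sends nonedges of $H$ to nonedges of $\Gamma$. Decreasing $c$ if necessary, we assume $c\le1$. With $h$ the number of vertices of the graph to be embedded, we fix
\[
\theta=c/2,\qquad \eta=\frac{\theta^{h^2}}{4h^2},\qquad C=\eta^{-2}.
\]
In both theorems we find at least $\eta(\eta q)^{e}n^h$ induced embeddings, where $e$ is the number of edges of that graph. Hence one can take $\alpha=\eta^{e+1}/h!$.

\section{When a random homomorphism is induced}\label{sec:criterion}

Say that a vertex $x$ \emph{dominates} a set $W\subseteq V$ if $|W\setminus N_\Gamma[x]|<\theta|W|$. The next lemma is our only use of sparseness.

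\begin{lemma}\label{lem:dom}
If $|W|\ge t/\theta$, then fewer than $t$ vertices dominate $W$.
\end{lemma}

\begin{proof}
A dominating vertex is adjacent in $\Gamma$ to all but fewer than $\theta|W|+1\le c|W|$ vertices of $W$. So a set $X$ of at least $t$ such vertices would have $e(X,W)>(1-c)|X||W|$.
\end{proof}

Call a random vertex $y$ \emph{spread given} a random variable $Z$ if $\Pr[y\in X]\le2\eta$ for every set $X$ of at most $t$ vertices that is determined by $Z$. In that case $y$ is also spread given any function of $Z$.

\begin{lemma}\label{lem:uniform}
Suppose that, conditioned on $Z$, the vertex $y$ is uniform on a set $W$ determined by $Z$. If $\Pr[|W|<t/\eta]\le\eta$, then $y$ is spread given $Z$.
\end{lemma}

\begin{proof}
For $X$ as in the definition, $\Pr[y\in X]\le\Pr[|W|<t/\eta]+t/(t/\eta)\le2\eta$.
\end{proof}

In the following criterion, $N_v$ is the set of candidates for the image of $v$.

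\begin{lemma}\label{lem:induced}
Let $H$ be a graph on $h$ linearly ordered vertices, and let $\phi\colon H\to G$ be a random homomorphism. Suppose that for every vertex $v$ of $H$ other than the first there is a random set $N_v\subseteq V$ such that:
\begin{enumerate}[(i)]
\item conditioned on $N_v$ and on the images of the vertices preceding $v$, the vertex $\phi(v)$ is uniform on $N_v$;
\item $\Pr[|N_v|<t/\eta]\le\eta$;
\item the nonneighbors of $v$ that precede $v$ can be listed, in some order, as $w_1,\dots,w_r$ so that each $\phi(w_j)$ is spread given $(N_v,\phi(w_1),\dots,\phi(w_{j-1}))$.
\end{enumerate}
Then $\phi$ is an induced embedding with probability at least $2h^2\eta$.
\end{lemma}

\begin{proof}
Let $E_i$ be the event that $\phi$ restricts to an induced embedding of the graph spanned by the first $i$ vertices, so $E_1$ always holds. Fix $i\ge2$, let $v$ be the $i$-th vertex, and take $w_1,\dots,w_r$ from (iii). Put
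\[
W_0=N_v,\qquad W_j=W_{j-1}\setminus N_\Gamma[\phi(w_j)]\quad(1\le j\le r).
\]
Let $X_j$ be the set of vertices dominating $W_{j-1}$ if $|W_{j-1}|\ge t/\theta$, and let $X_j=\emptyset$ otherwise. This set is determined by $(N_v,\phi(w_1),\dots,\phi(w_{j-1}))$, and $|X_j|<t$ by Lemma~\ref{lem:dom}. By (ii) and (iii), with probability at least $1-\eta-2r\eta\ge1-2h\eta$ we have $|N_v|\ge t/\eta$ and $\phi(w_j)\notin X_j$ for all $j$. When this happens, $|W_j|\ge\theta^j|N_v|$ for all $j$. Indeed, by induction $|W_{j-1}|\ge\theta^{j-1}t/\eta\ge t/\theta$, so $\phi(w_j)$ does not dominate $W_{j-1}$. Hence the event $F$ that $|W_r|\ge\theta^h|N_v|$ has probability at least $1-2h\eta$.

If $E_{i-1}$ holds and $\phi(v)\in W_r$, then $E_i$ holds. Moreover, $E_{i-1}$, $F$ and $W_r$ are all determined by $N_v$ and the images of the vertices preceding $v$. So (i) gives
\[
\Pr[E_i]\ge\theta^h\,\Pr[E_{i-1}\cap F]\ge\theta^h\,\Pr[E_{i-1}]-2h\eta.
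\]
Iterating, we get $\Pr[E_h]\ge\theta^{h^2}-2h^2\eta=2h^2\eta$.
\end{proof}

\section{Counting $d$-bounded graphs}\label{sec:main}

Let $H$, $\Gamma$ and $G$ be as in Theorem~\ref{thm:main}. Write $\ell=|A_0|$ and $s_k=(\eta q)^kn$. Since $C(t/n)^{1/d}\le q\le1$, we have
\begin{equation}\label{eq:s}
n=s_0\ge s_1\ge\dots\ge s_d\ge(\eta C)^dt\ge t/\eta.
\end{equation}
Let $M_j=\sum_{x\in V}\deg(x)^j=\sum_{U\in V^j}|N(U)|$. The average degree of $G$ is $qn$, so Chebyshev's sum inequality gives $M_j\ge qnM_{j-1}$ for all $j\ge1$. As $M_0=n$, it follows that
\begin{equation}\label{eq:M}
M_\ell\ge q^\ell n^{\ell+1}\ge n^\ell s_\ell/\eta.
\end{equation}

\begin{lemma}\label{lem:drc}
Let $k\ge1$. Choose $U=(u_1,\dots,u_\ell)\in V^\ell$ with probability $|N(U)|/M_\ell$, and then choose $Y\in N(U)^k$ uniformly.
\begin{enumerate}[(a)]
\item $\Pr[|N(U)|<s_\ell]\le\eta$.
\item If $X$ is a set of at most $s_k$ vertices determined by $Y$ and $(u_j)_{j\ne i}$, then $\Pr[u_i\in X]\le\eta$.
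\item $\Pr[|N(Y)|<s_k]\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability in (a) is at most $n^\ell s_\ell/M_\ell$, which is at most $\eta$ by \eqref{eq:M}.

For (b), assume by symmetry that $i=\ell$, and write $U=(U',u)$ and $X=X(U',Y)$. Let $f(U)$ be the number of $Y\in N(U)^k$ with $u\in X(U',Y)$. For fixed $U'$, each $Y\in N(U')^k$ is counted for at most $s_k$ vertices $u$, so $\sum_u f(U',u)\le s_k|N(U')|^k$. By concavity,
\[
\sum_{u\in V}f(U',u)^{1/k}\le n(s_k/n)^{1/k}|N(U')|=\eta qn|N(U')|.
\]
Since $f(U)\le|N(U)|^k$, we have $f(U)\le f(U)^{1/k}|N(U)|^{k-1}$. Summing over the $U$ with $N(U)\neq\emptyset$, we obtain
\[
\Pr[u_\ell\in X]=\sum_U\frac{|N(U)|}{M_\ell}\cdot\frac{f(U)}{|N(U)|^k}
\le\frac1{M_\ell}\sum_Uf(U)^{1/k}\le\frac{\eta qnM_{\ell-1}}{M_\ell}\le\eta.
\]

For (c), note that $u_1\in N(Y)$ always holds. Apply (b) with $X=N(Y)$ if $|N(Y)|<s_k$, and $X=\emptyset$ otherwise.
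\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $B=\emptyset$, then $H$ has no edges. Map its vertices to $V$ independently and uniformly, and take $N_v=V$. By \eqref{eq:s} and Lemmas~\ref{lem:uniform} and~\ref{lem:induced}, there are at least $\eta n^h$ induced embeddings. From now on assume $B\ne\emptyset$, and fix $b\in B$.

\medskip
\textbf{The homomorphism.} Order $V(H)$ so that $A_0$ comes first, then $B$, then $A_1$. To each vertex $v$ assign a set $S_v$ of at most $d$ of its neighbors:
\[
S_v=\{b\}\ \text{ for }v\in A_0,\qquad S_v=A_0\ \text{ for }v\in B,\qquad S_v=N_H(v)\ \text{ for }v\in A_1.
\]
Let $\phi$ map $A_0$ to a random tuple $U$ as in Lemma~\ref{lem:drc}. Then, for each $v\in B\cup A_1$ in order, choose $\phi(v)$ uniformly from $N(\phi(S_v))$. This set is nonempty: for $v\in B$ it is $N(U)$, and for $v\in A_1$ it contains $u_1$. The result is a homomorphism $\phi\colon H\to G$. We check the conditions of Lemma~\ref{lem:induced} with $N_v=N(\phi(S_v))$ for all $v\in V(H)$.

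\medskip
\textbf{Condition (i).} For $v\in B\cup A_1$ this holds by construction. Next, the pair $(U,\phi(b))$ takes each of its possible values with probability $1/M_\ell$. So, conditioned on $\phi(b)$, the vertices $u_1,\dots,u_\ell$ are independent and uniform on $N(\phi(b))$. This gives (i) for $v\in A_0$.

\medskip
\textbf{Condition (ii).} Conditioned on $U$, the images of any $k$ vertices of $B$ form a uniform element of $N(U)^k$. Hence parts (a) and (c) of Lemma~\ref{lem:drc} give
\begin{equation}\label{eq:large}
\Pr\big[|N_v|<s_{|S_v|}\big]\le\eta\qquad\text{for every }v\in V(H),
\end{equation}
the case $S_v=\emptyset$ being trivial. By \eqref{eq:s}, this implies (ii).

\medskip
\textbf{Condition (iii).} List the earlier nonneighbors of $v$ in the order fixed above, and let $w$ be one of them. It suffices to show that $\phi(w)$ is spread given the images of $S_v$ and of all vertices preceding $w$.

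If $w\in A_0$, then $v\in A$, so $S_v\subseteq B$, while the vertices preceding $w$ lie in $A_0\setminus\{w\}$. Apply Lemma~\ref{lem:drc}(b) with $Y$ the tuple of images of $S_v$, or with $Y=\phi(b)$ if $S_v$ is empty. Here $k\le d$, so $t\le s_k$ by \eqref{eq:s}, and $\phi(w)$ is spread.

If $w\notin A_0$, let $Z$ consist of the images of $B\setminus\{w\}$ and of all vertices preceding $w$. This includes the images of $S_v$, because $S_v\subseteq A_0\cup B$ and $w$ is not a neighbor of $v$. Conditioned on $Z$, the vertex $\phi(w)$ is uniform on $N_w$, which is determined by $Z$. So $\phi(w)$ is spread given $Z$ by \eqref{eq:s}, \eqref{eq:large} and Lemma~\ref{lem:uniform}.

\medskip
\textbf{Counting.} By Lemma~\ref{lem:induced} and \eqref{eq:large}, with probability at least $2h^2\eta-h\eta\ge\eta$ the map $\phi$ is an induced embedding and $|N_v|\ge s_{|S_v|}$ for all $v$. Any one such map occurs with probability
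\[
\frac{|N(U)|}{M_\ell}\prod_{v\in B\cup A_1}\frac1{|N_v|}
\le\frac{s_\ell}{M_\ell}\prod_{v\in B\cup A_1}\frac1{s_{|S_v|}}
\le(\eta q)^{-e(H)}n^{-h}.
\]
In the first inequality we cancelled $|N(U)|$ against $|N_b|$ before bounding the other factors. In the second we used \eqref{eq:M} and $\sum_{v\in B\cup A_1}|S_v|=e(H)$. Therefore there are at least $\eta(\eta q)^{e(H)}n^h$ induced embeddings of $H$.
\end{proof}

\section{Trees}\label{sec:tree}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
We may assume that $h=v(T)\ge2$. Put $s=\eta qn$, so that $s\ge\eta Ct=t/\eta$.

Order $V(T)$ so that every initial segment spans a subtree. Map the first vertex to $x\in V$ with probability $\deg(x)/(qn^2)$. Map each later vertex to a uniformly random neighbor of the image of its unique earlier neighbor. The resulting homomorphism $\phi$ equals a given homomorphism $\psi\colon T\to G$ with probability
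\begin{equation}\label{eq:brw}
\frac1{qn^2}\prod_{v\in V(T)}\deg(\psi(v))^{1-\deg_T(v)}.
\end{equation}
This expression does not involve the ordering, so $\phi$ can be generated from any other ordering of the same kind. In particular, any vertex can be placed first, which shows that
\begin{equation}\label{eq:deg}
\Pr[\deg(\phi(v))<s]\le\frac{ns}{qn^2}=\eta\qquad\text{for every }v\in V(T).
\end{equation}

For a vertex $v$ with earlier neighbor $p$, let $N_v=N(\phi(p))$. Condition (i) of Lemma~\ref{lem:induced} holds by construction, and (ii) follows from \eqref{eq:deg}. For (iii), the vertices preceding $v$ span a subtree containing $p$. List its other vertices as $w_1,\dots,w_r$ by increasing distance from $p$; these are the earlier nonneighbors of $v$. Now generate $\phi$ from an ordering that begins with $p,w_1,\dots,w_r$. Conditioned on $\phi(p),\phi(w_1),\dots,\phi(w_{j-1})$, the vertex $\phi(w_j)$ is a uniformly random neighbor of $\phi(w')$, where $w'$ is the neighbor of $w_j$ on the path to $p$. By \eqref{eq:deg} and Lemma~\ref{lem:uniform} it is spread, as required.

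Thus, with probability at least $2h^2\eta-h\eta\ge\eta$, the map $\phi$ is an induced embedding and all vertices in its image have degree at least $s$. By \eqref{eq:brw}, any one such map has probability at most $s^{-(h-2)}/(qn^2)\le(\eta q)^{-(h-1)}n^{-h}$. So there are at least $\eta(\eta q)^{h-1}n^h$ induced embeddings of $T$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\textbf{Dependence on $c$.} Both theorems hold with $C=16h^4(2/c)^{2h^2}$. For Theorem~\ref{thm:main} and $c\le 1/2$, this recovers the bound $C=c^{-O(h^2)}$ noted in \cite{FNP}. For the existence of one induced copy of a tree of radius $\rho$, Nguyen and Oum \cite{NO} show that average degree $(4/c)^{4\rho h}t$ suffices. Their bound is better than ours when $\rho$ is small compared to $h$. They ask whether the exponent can be made linear in $h$, which our argument does not achieve.

\medskip
\textbf{Even cycles.} Ding, Gao, Liu, Luan, and Sun \cite{DGLLS} proved that a $(c,t)$-sparse graph with at least $C't^{1-1/k}n^{1+1/k}$ edges contains an induced $C_{2k}$, where $C'=C'(c,k)$, and they asked for a counting version. This was obtained in \cite{DGMPS} for $c$ close to $1$. It would be interesting to know whether a variant of Lemma~\ref{lem:induced}, in which a whole path is added at each step, can handle all $c>0$.

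\end{document}
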